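\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[prop]{Question}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\K{\mathbb{K}}
\newcommand\cO{\mathcal{O}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Rational approximation in large dimension]{Rational approximation with
prescribed denominators on orthogonal and unitary groups of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every matrix in ${\rm SO}(N)$ or ${\rm SU}(N)$, $N\ge 23$, lies
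within $\epsilon$ of a rational matrix in the same group whose common
denominator is any prescribed integer $q\ge (N/\epsilon)^C$, where $C$ is an
absolute constant. The earlier bounds known to us are at least exponential in
$N$. It follows that rounding an orthogonal matrix to an exactly orthogonal one
takes $O(\log(N/\epsilon))$ binary digits per entry, and this order is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the approximation of a real orthogonal $N\times N$ matrix
$x$ by matrices $A/q$, where $A$ is integral and $AA^{T}=q^2I$, when $N$ is
large. Without the orthogonality condition, rounding the entries gives accuracy
$\epsilon$ in the operator norm for every $q\ge N/\epsilon$. We ask how much is
lost by insisting that the $N(N+1)/2$ quadratic equations hold exactly.

For fixed $N$ a power of $1/\epsilon$ is known to suffice. The case $N=3$ is
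treated in \cite{lps,mm}, and for general groups quantitative density of
rational points follows from the spectral gap of Hecke operators
(see \cite{cou,oh,ggn}). The constants in these results depend on the group.
Moreover, an $\epsilon$-ball in ${\rm SO}(N)$ has measure roughly
$\epsilon^{N(N-1)/2}$, while averaging over matrices of denominator $q$ has norm
at least $q^{-O(N)}$ on functions of mean zero. A direct use of the spectral gap
therefore requires $q$ to be exponential in $N$.

The explicit constructions meet the same barrier. The Cayley transform
\cite{lo} has a determinant of order $N$ as its denominator. Products of
reflections or of plane rotations, as in \cite{s}, \cite[\S5]{chy} and
\cite{dp}, involve a number of factors growing at least linearly with $N$, and
the bounds for their denominators multiply. This leads to the following
question, which we have not seen stated in print.

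\begin{question}\label{q:main}
{\it Can every $x\in{\rm SO}(N)$ be approximated within $\epsilon$ by a rational
orthogonal matrix whose denominator is polynomial in $N$ and $1/\epsilon$?}
\end{question}

We show that the answer is positive, and that the denominator can be chosen in
advance. For instance, it may be a prime or a power of two.

The argument applies equally to unitary matrices. Throughout the paper,
$(G,\K,\cO)$ is one of the triples
$$
({\rm SO}(N),\R,\Z)\quad\hbox{and}\quad({\rm SU}(N),\C,\Z[i]).
$$
We call $z\in G$ \emph{rational} if $dz\in{\rm Mat}_N(\cO)$ for some positive
integer $d$, and we write $\den(z)$ for the least such $d$. The symbol
$\|\cdot\|$ stands for the operator norm.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. For every
$N\ge 23$, $x\in G$, $\epsilon\in(0,1]$ and every integer
$q\ge(N/\epsilon)^C$, there is a rational $z\in G$ such that
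\begin{align*}
&\|x-z\|\le\epsilon,\\
&\den(z)=q.
\end{align*}
\end{thm}

\begin{remark}
A positive power of $N/\epsilon$ is necessary (Proposition \ref{p:lower}). Our
value of $C$ is extremely large, and we do not determine the best exponent. The
number $23$ comes from the proof, but some restriction on $N$ is needed, since
all rational matrices in ${\rm SO}(3)$ have odd denominators.
\end{remark}

We state two consequences. The first determines the precision needed for exactly
orthogonal or unitary rounding.

\begin{cor}\label{c:bits}
Let $b(N,\epsilon)$ be the least integer $b\ge0$ such that every $x\in G$ is
within $\epsilon$ of an element of $G$ with entries in $2^{-b}\cO$. Then,
uniformly in $N\ge23$ and $\epsilon\in(0,1/2]$,
$$
b(N,\epsilon)\asymp\log(N/\epsilon).
$$
\end{cor}

The second gives the logarithmic order of the number of rational points.

\begin{cor}\label{c:count}
There is an absolute constant $C'$ such that, uniformly in $N\ge23$ and
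$q\ge N^{C'}$,
$$
\log\left|\{z\in G:\ \den(z)=q\}\right|\asymp N^2\log q.
$$
\end{cor}

A version of Theorem \ref{thm:main} with an explicit exponent appears in
Section \ref{sec:end}.

The proof is elementary. It uses reflections in subspaces whose dimension is
proportional to $N$, so that a bounded number of them suffices. Two of its
ingredients have well-known relatives. The device for solving linear equations
in Lemma \ref{l:linear} is a digit expansion of the kind used in lattice
cryptography \cite{mp}. The cancellation in Lemma \ref{l:cancel} says that two
reflections lead to the same neighbouring lattice, in the spirit of Kneser's
method \cite{k}. The next section fixes the notation and describes the steps.

\section{Basic set-up}\label{sec:notation}

We assume that $N\ge23$ and put $m:=\lfloor N/23\rfloor$. All implied constants
are absolute. We write $V^*$ for the conjugate transpose of a matrix $V$, and
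$|v|$ for the Euclidean length of a vector $v$. Vectors and matrices with entries
in $\cO$ are called \emph{integral}, and congruences between them are understood
entrywise. We often use that each residue class modulo a nonzero $\nu\in\cO$ has
an element within distance $|\nu|$ of any given point of $\K$.

A \emph{frame with multiplier} $t>0$ is an $N\times m$ matrix $V$ over $\K$ with
$V^*V=tI$. It is a \emph{unit frame} if $t=1$. The matrix
$$
\sigma_V:=I-\frac{2}{t}\,VV^*
$$
acts as $-1$ on the column space of $V$ and as $1$ on its orthogonal complement.
It depends only on the column space, and we use the same notation for
$m$-dimensional subspaces. For unit frames $X$ and $X'$,
\begin{equation}\label{eq:lip}
\|\sigma_X-\sigma_{X'}\|\le 4\|X-X'\|.
\end{equation}

We divide the row indices $1,\dots,N$ into blocks $B_0,B_1,\dots,B_m$ with
$$
|B_1|=\dots=|B_m|=21\quad\hbox{and}\quad |B_0|=N-21m\ge 2m.
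$$
The elements of $B_j$, $j\ge1$, are labelled $(j,1),\dots,(j,21)$. We also fix a
subset $A=\{a_1,\dots,a_m\}$ of $B_0$. For a set $B$ of indices, $\K^B$ is the
corresponding coordinate subspace of $\K^N$.

An $N\times m$ matrix is a \emph{staircase} if, for each $j$, its $j$-th column
vanishes outside $B_0\cup\dots\cup B_j$. Its \emph{pivot entries} are the entries
of the $j$-th column in the rows of $B_j$, for $j=1,\dots,m$.

A unit frame is \emph{elementary} if it is of one of the following two kinds:
\begin{enumerate}
\item[(E1)] all its columns lie in $\K^{B_0}$;
\item[(E2)] for some $s\in\{1,\dots,21\}$, its columns are
$(e_{a_j}-e_{(j,s)})/\sqrt2$, $j=1,\dots,m$.
\end{enumerate}
In the second case the reflection interchanges the coordinates $a_j$ and $(j,s)$
for all $j$, and we denote it by $\tau_s$. Every elementary frame is a staircase
and has at most one nonzero row in each of $B_1,\dots,B_m$.

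\subsection*{Outline of the proof}
In Section \ref{sec:refl} we write $x$ as a product of $k$ reflections in
elementary frames, where $k$ is bounded independently of $N$.

Section \ref{sec:eq} contains two auxiliary lemmas. They solve one linear
equation and one quadratic equation in a given residue class.

In Section \ref{sec:frames} we approximate an elementary frame by an integral
staircase frame whose multiplier and residue class are both prescribed. The
staircase shape lets us solve the $m(m+1)/2$ equations one at a time, and the
size of the corrections does not grow from one equation to the next.

In Section \ref{sec:end} we apply this to the $k$ frames in turn. Up to factors
of two, their multipliers are
$\ell_1,\ \ell_1\ell_2,\ \dots,\ \ell_{k-1}q$, where the $\ell_i$ are auxiliary
primes. Each residue class is chosen so that $\ell_i$ cancels between two
consecutive reflections, and only $q$ remains in the denominator.

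\section{Products of reflections}\label{sec:refl}

\begin{prop}\label{p:factor}
Every $x\in G$ can be written as $x=\sigma_{X_1}\cdots\sigma_{X_k}$, where
$2\le k\le 8000$ and $X_1,\dots,X_k$ are elementary frames.
\end{prop}

We first allow arbitrary subspaces of dimension $m$.

\begin{lem}\label{l:planes}
Every $x\in G$ is a product of at least two and at most $92$ reflections
$\sigma_E$ with $\dim E=m$.
\end{lem}

\begin{proof}
By a plane rotation we mean an element of $G$ which is the identity on the
orthogonal complement of a two-dimensional subspace. It is a product of two
reflections, each negating one line of this plane. Over $\R$ this is
classical. Over $\C$ it follows by diagonalising and using
$$
\begin{pmatrix}\pi&0\\0&\bar\pi\end{pmatrix}
=\begin{pmatrix}0&\pi\\ \bar\pi&0\end{pmatrix}
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad |\pi|=1.
$$
Hence a product of $m$ rotations in mutually orthogonal planes has the form
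$\sigma_E\sigma_{E'}$ with $\dim E=\dim E'=m$. The same holds for fewer than $m$
planes, since we may add planes on which the rotation is trivial. As $N/2<23m$,
any product of rotations in mutually orthogonal planes is a product of at most
$46$ reflections $\sigma_E$.

Every element of ${\rm SO}(N)$ is such a product of rotations. If
$x\in{\rm SU}(N)$, choose an orthonormal basis in which
$x=\diag(\lambda_1,\dots,\lambda_N)$, and put $\pi_j=\lambda_1\cdots\lambda_j$.
Then $x$ is the product of the commuting rotations $\diag(\pi_j,\bar\pi_j)$ in
the coordinates $j,j+1$, for $1\le j<N$. The planes with odd $j$ are mutually
orthogonal, and so are those with even $j$. The lemma follows.
\end{proof}

\begin{lem}\label{l:conj}
If $\dim E=m$, then $\sigma_E$ is a product of $85$ reflections in elementary
frames.
\end{lem}

\begin{proof}
Any $m$-dimensional subspace $F\subset\K^{B_0}$ is mapped onto $\K^A$ by a
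reflection of type (E1). Indeed, the singular value decomposition gives
orthonormal bases $f_i$ of $F$ and $h_i$ of $\K^A$ with $f_i^*h_j=0$ for
$i\ne j$ and $f_i^*h_i\ge0$. The vectors $f_i+h_i$ are nonzero and mutually
orthogonal, and each $f_i-h_i$ is orthogonal to all of them. So the reflection
negating their span sends $f_i$ to $-h_i$.

Suppose now that $E$ vanishes in the coordinates $(j,s')$ for all $j$ and all
$s'<s$. Since $|B_0|\ge2m$, there is an $m$-dimensional $F\subset\K^{B_0}$
orthogonal to $E$. Let $\rho$ be a reflection of type (E1) with $\rho F=\K^A$.
Then $\rho E$ vanishes on $A$, and $\rho$ does not change the coordinates outside
$B_0$. Therefore $\tau_s\rho E$ vanishes in the coordinates $(j,s')$ for all $j$
and all $s'\le s$.

Applying this for $s=1,\dots,21$, we obtain a product $g$ of $42$ elementary
reflections with $gE\subset\K^{B_0}$. It remains to note that
$\sigma_E=g^{-1}\sigma_{gE}\,g$.
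\end{proof}

Since $92\cdot85\le8000$, the two lemmas prove Proposition \ref{p:factor}.

\section{Equations in residue classes}\label{sec:eq}

In this section and the next, $\mu>1$ is a power of an odd prime $p$.

\begin{lem}\label{l:linear}
Let $H\ge2\mu^2$, and let $\gamma\in\cO^3$ with $\gamma_1$ prime to $\mu$. There
is $g\in\cO^3$ with $g\equiv\gamma \pmod\mu$, with $g_1,g_2$ coprime, and with
$|g_1|,|g_2|,|g_3|\le2H^2$, which has the following property. For all
$\eta\in\cO^3$ and $R\in\cO$ with $R\equiv g^*\eta\pmod\mu$, there is
$y\equiv\eta\pmod\mu$ such that
$$
g^*y=R,\qquad |y_1|,|y_2|\le5\mu H,\qquad |y_3|\le 2|R|H^{-2}+\mu.
$$
\end{lem}

\begin{proof}
Choose $g_1\equiv\gamma_1\pmod\mu$ with $|g_1|\le\mu$. It is prime to $\mu$, and
in particular nonzero. Next choose $g_2\equiv\gamma_2$ and $g_3\equiv\gamma_3$
modulo $\mu$ such that
$$
g_2\equiv1\pmod{g_1},\qquad |g_2-H|\le\mu^2,\qquad |g_3-H^2|\le\mu.
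$$
Then $H/2\le|g_2|\le2H$ and $H^2/2\le|g_3|\le2H^2$.

Given $\eta$ and $R$, take $y_3\equiv\eta_3\pmod\mu$ within $\mu$ of
$R/\bar g_3$. The remainder $R_1=R-\bar g_3y_3$ satisfies $|R_1|\le2\mu H^2$.
Take $y_2$ within $|g_1|\mu$ of $R_1/\bar g_2$, with $y_2\equiv\eta_2\pmod\mu$
and $y_2\equiv R_1\pmod{\bar g_1}$. Then $|y_2|\le4\mu H+\mu^2\le5\mu H$. The
number
$$
y_1=(R_1-\bar g_2y_2)/\bar g_1
$$
lies in $\cO$ and satisfies $|y_1|\le|g_2|\mu\le2\mu H$. We have $g^*y=R$, so
$\bar g_1y_1\equiv\bar g_1\eta_1\pmod\mu$. Hence $y_1\equiv\eta_1\pmod\mu$.
\end{proof}

The next lemma is a weak form of effective strong approximation for sums of
squares. Sardari \cite{sa} has proved a much sharper result in five variables.
With more variables there is a short direct proof.

\begin{lem}\label{l:squares}
Let $\gamma\in\cO^{17}$ have all entries prime to $\mu$, and let
$n\ge2^{16}\mu^{10}$ be an integer with $n\equiv|\gamma|^2\pmod\mu$. Then there
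is $w\equiv\gamma\pmod\mu$ with $|w|^2=n$.
\end{lem}

\begin{proof}
We first treat $\cO=\Z$, assuming only that $n\ge2^{15}\mu^{10}$. Write
$\gamma=(\gamma',\gamma'',\gamma_{17})$ with $\gamma',\gamma''\in\Z^8$. Choose
$u\equiv\gamma'\pmod\mu$ with entries in $[1,\mu]$. Put $D_1=|u|^2\le8\mu^2$, and
let $D$ be the largest divisor of $D_1$ prime to $p$. Choose $v\in\Z^8$ with
entries in $[1,\mu D]$ such that
$$
v\equiv\gamma''\pmod\mu\quad\hbox{and}\quad v\equiv(1,0,\dots,0)\pmod D.
$$
Adding $\mu D$ to $v_1$ changes $|v|^2$ by $\mu D(2v_1+\mu D)$, which is not
divisible by $p\mu$. After doing so if necessary, $D_2=|v|^2$ is not divisible by
$p\mu$, and $D_2\le2^{11}\mu^6$. Since $D_2$ is prime to $D$, the number
$\gcd(D_1,D_2)$ divides $\mu$.

By Hensel's lemma there is $r\equiv\gamma_{17}\pmod\mu$ with $|r|\le\mu^3$ and
$r^2\equiv n-D_1-D_2\pmod{\mu^3}$. The integer
$$
n'=(n-r^2-D_1-D_2)/\mu^2
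$$
is a multiple of $\gcd(D_1,D_2)$, and $n'\ge2^{14}\mu^8\ge D_1D_2$. Hence
$n'=aD_1+bD_2$ with integers $a,b\ge0$.

Identify $\Z^8$ with the octonions having integer coordinates. By Lagrange's
four-square theorem there are purely imaginary $\xi,\zeta\in\Z^8$ with
$|\xi|^2=a$ and $|\zeta|^2=b$. The vector
$w=\bigl(u(1+\mu\xi),\,v(1+\mu\zeta),\,r\bigr)$ is congruent to $\gamma$ modulo
$\mu$. As the octonion norm is multiplicative,
$$
|w|^2=D_1(1+\mu^2a)+D_2(1+\mu^2b)+r^2=n.
$$

Now let $\cO=\Z[i]$. In each entry of $\gamma$ select a part, real or imaginary,
which is prime to $p$. Replace the other part by its representative in
$[0,\mu)$. These representatives contribute at most $17\mu^2$ to the squared
length, and we apply the real case to the seventeen selected parts.
\end{proof}

\section{Integral frames}\label{sec:frames}

\begin{prop}\label{p:frame}
Let $X$ be an elementary frame, $\delta\in(0,1]$, and $t\ge(N\mu/\delta)^{40}$ an
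integer. Let $U$ be an integral staircase whose pivot entries are prime to $\mu$,
and suppose that $U^*U\equiv tI\pmod\mu$. Then there is an integral staircase $W$
such that
$$
W^*W=tI,\qquad W\equiv U\pmod\mu,\qquad \|t^{-1/2}W-X\|\le\delta.
$$
Moreover, $W$ has an integral left inverse.
\end{prop}

\begin{proof}
In each of $B_1,\dots,B_m$ choose twenty rows in which $X$ vanishes. We call
three of them \emph{digit rows} and the other seventeen \emph{square rows}. All
remaining rows, including those of $B_0$, are \emph{main rows}. Thus the columns
$x_1,\dots,x_m$ of $X$ are supported on the main rows. We set
$$
P=N\mu/\delta,\quad H=\lceil t^{1/6}\rceil,\quad Y=2N\mu H,\quad
\lambda=\sqrt{(1-\delta^2/16)\,t}.
$$
Since $P\ge69$ and $H\ge P^6$, we have
\begin{equation}\label{eq:H}
H\ge13N^3\mu^2,\qquad Y\le H^2,\qquad \sqrt t\le H^3,\qquad H\le 2t^{1/6}.
\end{equation}

We construct the columns $w_1,\dots,w_m$ of $W$ in this order. The column $w_j$
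will vanish outside $B_0\cup\dots\cup B_j$, will be congruent modulo $\mu$ to the
$j$-th column of $U$, and will satisfy the following conditions:
\begin{enumerate}
\item[(a)] in each main row, $w_j$ differs from $\lambda x_j$ by at most $\mu$;
\item[(b)] in the digit rows of $B_j$, it equals the vector $g^{(j)}$ which
Lemma \ref{l:linear} provides for the corresponding three entries of $U$;
\item[(c)] in the square rows of $B_i$, $1\le i<j$, its entries have absolute
value at most $\mu$;
\item[(d)] in the digit rows of $B_i$, $1\le i<j$, its entries have absolute
value at most $Y$;
\item[(e)] $w_i^*w_j=0$ for $i<j$, and $|w_j|^2=t$.
\end{enumerate}
Suppose that $w_1,\dots,w_{j-1}$ have been found. We choose the entries of $w_j$
in (a), (b) and (c) at once. This is compatible with the required vanishing
because $X$ and $U$ are staircases.

\medskip\noindent{\it Orthogonality.}
We fill in the digit rows of $B_i$ for $i=1,\dots,j-1$ in increasing order. Let
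$y\in\cO^3$ be the entries to be chosen at stage $i$. Since $w_i$ vanishes
outside $B_0\cup\dots\cup B_i$, the equation $w_i^*w_j=0$ reads
$$
(g^{(i)})^*y=R,
$$
where $R$ involves only entries that have already been chosen. For the same
reason, later choices will not affect this equation.

We estimate $R$. As $x_i^*x_j=0$, condition (a) shows that the main rows
contribute at most $2\mu\sqrt{Nt}+N\mu^2$. The square rows of $B_i$ contribute at
most $\mu\sqrt{17t}$, by (c) and $|w_i|^2=t$. In the blocks $B_h$ with
$1\le h<i$, the square rows contribute at most $N\mu^2$ in total, and the digit
rows at most $NY^2$. Hence
$$
|R|\le(2\sqrt N+5)\mu H^3+2N\mu^2+NY^2.
$$
Using \eqref{eq:H} and $N\ge23$, we obtain
\begin{align*}
2|R|H^{-2}+\mu&\le(4\sqrt N+10)\mu H+13N^3\mu^2\\
&\le(4\sqrt N+11)\mu H\le Y.
\end{align*}
The $i$-th and $j$-th columns of $U$ are orthogonal modulo $\mu$, so the
congruence hypothesis of Lemma \ref{l:linear} holds. The lemma gives a solution
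$y$ in the required residue class, and $y$ satisfies (d).

\medskip\noindent{\it Length.}
Only the square rows of $B_j$ are left. Let $n_j$ be $t$ minus the sum of the
squared absolute values of the entries chosen so far. The main rows contribute
$\lambda^2$ to this sum, with an error of at most $2\mu\sqrt{Nt}+N\mu^2$. All
other chosen entries are bounded by $2H^2$. Therefore
$$
\left|n_j-\frac{\delta^2t}{16}\right|\le2\mu\sqrt{Nt}+N\mu^2+4NH^4
\le P^2t^{2/3}\le\frac{\delta^2t}{32},
$$
and so
\begin{equation}\label{eq:nj}
2^{16}\mu^{10}\le P^{38}\le n_j\le\delta^2t/8.
\end{equation}
The squared length of the $j$-th column of $U$ is congruent to $t$ modulo $\mu$.
Thus Lemma \ref{l:squares} provides seventeen entries in the required residue
classes which make $|w_j|^2=t$. The earlier columns vanish on $B_j$, so
orthogonality is preserved. This finishes the construction of $w_j$.

\medskip\noindent{\it Approximation.}
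Write $W=\lambda X+W'+W''$, where $W'$ consists of the pivot entries of $W$ in
the square rows and is zero elsewhere. The columns of $W'$ have disjoint
supports, so \eqref{eq:nj} gives $\|W'\|\le\delta\sqrt{t/8}$. The entries of
$W''$ are bounded by $2H^2$, whence $\|W''\|\le2NH^2\le\delta\sqrt t/2$. We
conclude that
$$
\|t^{-1/2}W-X\|\le\frac{\delta^2}{16}+\frac{\delta}{\sqrt8}+\frac{\delta}{2}
\le\delta.
$$

Finally, the first two entries of $g^{(j)}$ are coprime. Hence some $\cO$-linear
combination of the rows of $W$ in $B_j$ has $j$-th entry $1$, and its earlier
entries vanish. These $m$ combinations form a unitriangular matrix, which is
invertible over $\cO$. So $W$ has an integral left inverse.
\end{proof}

\begin{remark}\label{r:start}
For $\mu=5$ a suitable matrix $U$ exists for every $t$. Let its $j$-th column be
supported on $B_j$, with $h$ entries equal to $2$ and $21-h$ entries equal to
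$1$, where $0\le h\le4$ and $21+3h\equiv t\pmod5$.
\end{remark}

\section{Conclusion of the proof}\label{sec:end}

For a prime $\ell$, we call a matrix \emph{$\ell$-integral} if it becomes
integral after multiplication by an integer prime to $\ell$.

\begin{lem}\label{l:cancel}
Let $V$ and $W$ be integral frames with multipliers $\ell a$ and $\ell b$, where
$a$ and $b$ are integers prime to $\ell$. If $W\equiv cV\pmod{\ell^2}$ for some
$c\in\Z$, then $\sigma_V\sigma_W$ is $\ell$-integral.
\end{lem}

\begin{proof}
The hypothesis gives $V^*W\equiv c\ell aI\pmod{\ell^2}$ and
$b\equiv c^2a\pmod\ell$. Modulo $\ell$-integral matrices, we therefore have
\begin{align*}
\sigma_V\sigma_W&=I-\frac{2VV^*}{\ell a}-\frac{2WW^*}{\ell b}
+\frac{4V(V^*W)W^*}{\ell^2ab}\\
&\equiv\frac{2VV^*}{\ell}\left(-\frac1a-\frac{c^2}{b}+\frac{2c^2}{b}\right)
=\frac{2(c^2a-b)}{\ell ab}\,VV^*\equiv0.\qedhere
\end{align*}
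\end{proof}

We can now prove Theorem \ref{thm:main} in a sharper form.

\begin{thm}\label{thm:precise}
Let $\alpha=200^{-8000}$. There is an absolute constant $c_0$ such that for all
$N\ge23$, $x\in G$ and positive integers $q$ with $q^\alpha\ge c_0N$, there is a
rational $z\in G$ with
\begin{align*}
&\|x-z\|\le c_0Nq^{-\alpha},\\
&\den(z)=q.
\end{align*}
\end{thm}

\begin{proof}
Write $x=\sigma_{X_1}\cdots\sigma_{X_k}$ as in Proposition \ref{p:factor}. Define
real numbers $Q_0,\dots,Q_k$ by $Q_k=q$ and $Q_{i+1}=Q_i^{200}$. Then
$Q_0\ge q^\alpha\ge c_0N$. We take $c_0\ge20\cdot8000$ and put
$\delta=5N/Q_0\le1$.

At most $1/\alpha$ prime divisors of $q$ exceed $Q_0$. If $c_0$ is large enough,
the prime number theorem for progressions modulo $8$ therefore gives primes
$$
\ell_i\in[Q_i,2Q_i],\qquad \ell_i\equiv3\pmod8,\qquad \ell_i\nmid q
\qquad(1\le i<k).
$$
These primes are distinct, they remain prime in $\cO$, and $2$ is not a square
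modulo any of them. We also put $\ell_0=1$ and $\ell_k=q$.

Let $\kappa_k=2$. For $i=k-1,\dots,1$ in turn, choose $\kappa_i\in\{1,2\}$ so
that $\kappa_i\kappa_{i+1}\ell_{i-1}\ell_{i+1}$ is a square modulo $\ell_i$. Set
$$
t_i=\kappa_i\ell_{i-1}\ell_i\qquad(1\le i\le k).
$$
By the choice of $\kappa_i$, there are integers $c_i$ prime to $\ell_i$ with
\begin{equation}\label{eq:ci}
c_i^2t_i\equiv t_{i+1}\pmod{\ell_i^2}\qquad(1\le i<k).
\end{equation}

We claim that there are integral staircase frames $W_1,\dots,W_k$ with
multipliers $t_1,\dots,t_k$, with nonzero pivot entries and with integral left
inverses, such that
\begin{equation}\label{eq:chain}
\|t_i^{-1/2}W_i-X_i\|\le\delta\quad(i\le k),\qquad
W_{i+1}\equiv c_iW_i\pmod{\ell_i^2}\quad(i<k).
\end{equation}
Since $t_1\ge Q_0^{200}\ge(5N/\delta)^{40}$, we obtain $W_1$ from
Proposition \ref{p:frame} and Remark \ref{r:start}. Its pivot entries are prime
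to $5$, and hence nonzero.

Suppose that $W_i$ has been constructed and $i<k$. Its pivot entries are nonzero
and have absolute value at most $\sqrt{2\ell_{i-1}\ell_i}<\ell_i$. As $\ell_i$ is
prime in $\cO$, they are prime to $\ell_i$. We apply Proposition \ref{p:frame}
with
$$
X=X_{i+1},\qquad \mu=\ell_i^2,\qquad U=c_iW_i,\qquad t=t_{i+1}.
$$
The congruence hypothesis is \eqref{eq:ci}, and the size hypothesis holds because
$$
(N\ell_i^2/\delta)^{40}\le(Q_0Q_i^2)^{40}\le Q_{i+1}\le t_{i+1}.
$$
This gives $W_{i+1}$. Its pivot entries are prime to $\ell_i$, and hence nonzero.
The claim is proved.

Let
$$
\sigma_i=\sigma_{W_i}=I-\frac{2}{\kappa_i}\cdot
\frac{W_iW_i^*}{\ell_{i-1}\ell_i}
\quad\hbox{and}\quad z=\sigma_1\cdots\sigma_k.
$$
Then $\det z=(-1)^{mk}=\det x=1$, so $z\in G$. By \eqref{eq:lip} and
\eqref{eq:chain},
$$
\|x-z\|\le4k\delta=20kN/Q_0\le c_0Nq^{-\alpha}.
$$

We compute $\den(z)$ one prime $p$ at a time. If
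$p\nmid\ell_1\cdots\ell_{k-1}q$, then all the factors $\sigma_i$ are
$p$-integral. If $p=\ell_i$ with $1\le i<k$, then all the factors other than
$\sigma_i$ and $\sigma_{i+1}$ are $p$-integral. So is $\sigma_i\sigma_{i+1}$, by
\eqref{eq:chain} and Lemma \ref{l:cancel}. In both cases $p\nmid\den(z)$.

Finally, let $p\mid q$. Then $\sigma_1,\dots,\sigma_{k-1}$ are $p$-integral
involutions, so $\den(z)$ and $\den(\sigma_k)$ contain the same power of $p$. We
have
$$
q\sigma_k=qI-\ell_{k-1}^{-1}W_kW_k^*,
$$
which is $p$-integral. If $L$ is an integral left inverse of $W_k$, then
$LW_kW_k^*L^*=I$, and so $W_kW_k^*\not\equiv0\pmod p$. Hence $\den(\sigma_k)$ and
$q$ contain the same power of $p$. This proves that $\den(z)=q$.
\end{proof}

Theorem \ref{thm:main} follows. Indeed, $N/\epsilon\ge23$, so for a large
absolute constant $C$ the condition $q\ge(N/\epsilon)^C$ implies
$c_0Nq^{-\alpha}\le\epsilon$.

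The smallness of $\alpha$ comes from the growth of the auxiliary primes. They are
not needed when $q$ is a high power, and the exponent then improves.

\begin{thm}\label{thm:power}
Let $N\ge23$, $x\in G$, and $q=t^{8000}$ with an integer $t\ge(5N)^{40}$. Then
there is a rational $z\in G$ with $\den(z)\mid q$ and
$\|x-z\|\ll Nq^{-1/320000}$.
\end{thm}

\begin{proof}
Apply Proposition \ref{p:frame} and Remark \ref{r:start} to each frame $X_i$ of
Proposition \ref{p:factor}, with multiplier $t$ and $\delta=5Nt^{-1/40}$. Let $z$
be the product of the resulting reflections. Then $t^kz$ is integral, and
$\|x-z\|\le4k\delta$ by \eqref{eq:lip}.
\end{proof}

We turn to the lower bound.

\begin{prop}\label{p:lower}
Let $\epsilon\in(0,1)$, and suppose that every $x\in G$ is within $\epsilon$ of a
matrix with entries in $q^{-1}\cO$. Then $q\ge\sqrt{N-1}/(2\epsilon)$.
\end{prop}

\begin{proof}
Let $j=\min(N-1,4q^2)$. Some $x\in G$ has $j$ entries equal to $1/(2q)$ in its
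first column. The distance from this column to $q^{-1}\cO^N$ is at least
$\sqrt j/(2q)$, so $\sqrt j\le2q\epsilon$. As $\epsilon<1$, this forces $j=N-1$,
and the inequality follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:bits}]
The upper bound is Theorem \ref{thm:main} with $q$ a power of two. For
$b=b(N,\epsilon)$, Proposition \ref{p:lower} gives
$2^b\ge\sqrt{N-1}/(2\epsilon)\ge(N/\epsilon)^{1/4}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:count}]
There are at most $(2q+1)^{2N^2}$ elements of $G$ with denominator $q$, which
gives the upper bound.

For the lower bound, choose $C'$ so that $q^{\alpha/2}\ge15c_0N$, and put
$\epsilon=c_0Nq^{-\alpha}$. Let $d=\dim G\asymp N^2$. By comparing volumes, the
ball $\|S\|\le1/3$ in the Lie algebra of $G$ contains at least
$(15\epsilon)^{-d}\ge q^{\alpha d/2}$ points at mutual distances at least
$5\epsilon$. On this ball the power series of the exponential gives
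$$
\|e^S-e^{S'}\|\ge(2-e^{1/3})\|S-S'\|\ge\tfrac12\|S-S'\|.
$$
The images of these points in $G$ are thus more than $2\epsilon$ apart. The
approximations that Theorem \ref{thm:precise} provides for them are distinct, and
each has denominator $q$.
\end{proof}

\end{document}
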